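# Infinite randomness at arbitrarily weak disorder: the contact process in correlated Gaussian environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the contact process on $\mathbb Z$ whose recovery rates are a monotone function of a Gaussian sequence with correlations of order $n^{-a}$. We determine its critical scaling for every $a\in(0,1)$ and every strength of disorder. At criticality the process dies out, and the logarithm of the extinction time on $L$ sites, divided by $L^{1-a/2}$, converges to the maximal rise of a fractional Brownian motion. The correlation length exponent equals $2/a$, as predicted by Weinrib and Halperin. The proof uses no information on the critical exponents of the homogeneous process.

## 1. Introduction

The Harris criterion [13] says that IID disorder in one dimension changes a phase transition when the pure correlation length exponent is smaller than $2$. For correlations decaying like $n^{-a}$ with $a<1$, Weinrib and Halperin [28] replaced this threshold by $2/a$. They also predicted the outcome: when such disorder is relevant, the new exponent is exactly $\nu=2/a$.

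Berger [1] examined this picture for the pinning model in a Gaussian environment. For $a<1$ he found that rare favorable regions remove the transition altogether, which leaves no exponent to compare with $2/a$. We treat the same environments for the contact process. Here favorable and unfavorable regions compete, and the transition persists. We prove that $\nu=2/a$ in the whole range $a<1$, and we identify the scaling limit in the critical window.

### 1.1. The disordered contact process

Each site $x\in\mathbb Z$ is healthy or infected. An infected site infects each neighbor at rate $1$ and recovers at rate $\mu_x$. We say that the process *survives* if, started from one infected site, it lives forever with positive probability. With constant rates $\mu_x=\mu$ there is a critical value $\mu_c\in(0,\infty)$, with survival for $\mu<\mu_c$ and extinction for $\mu>\mu_c$ [20].

For the process restricted to $[1,L]$ we use two times:

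- $\tau_L$, the extinction time when all sites are initially infected;
- $\tau_L^*$, the time needed to infect $L$ when site $1$ is kept infected.

### 1.2. The case of an IID environment

The published rigorous work gives conditions for survival and extinction [3, 12, 18, 19, 22]. Critical behavior has been studied in the physics literature. Following Fisher [9], Hooyberghs, Iglói and Vanderzande [15] predicted an *infinite-randomness* critical point at strong disorder, with $\log\tau_L$ of order $L^{1/2}$. Whether weak disorder leads to the same behavior has been debated [8, 15, 16, 27].

### 1.3. The long-range correlated Gaussian environment

Let $\omega=(\omega_x)_{x\in\mathbb Z}$ be a centered stationary Gaussian sequence with unit variance and correlations $\rho_k$.

**Assumption 1.** For some $a\in(0,1)$ and $c_0>0$ we have $\rho_k\sim c_0k^{-a}$. Moreover, $\rho_k-2\rho_{k+1}+\rho_{k+2}$ lies between two positive multiples of $(1+k)^{-2-a}$ for all $k\ge0$.

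The example $\rho_k=(1+k)^{-a}$ of [1] is allowed.

**Assumption 2.** The rates are $\mu_x=g(h+\omega_x)$, where $h\in\mathbb R$ is the control parameter and $g$ is non-increasing with
$$0<g(+\infty)<\mu_c<g(-\infty)<\infty .$$

The function $g$ may be uniformly as close to the constant $\mu_c$ as we like, and it may take only two values. We set
$$H=1-\frac a2,\qquad \sigma^2=\frac{2c_0}{(1-a)(2-a)} .$$

For power-law correlations, Ibrahim, Barghathi and Vojta [17] predicted an infinite-randomness critical point with $\nu=2/a$ and $\log\tau_L\approx L^H$. They built on the analysis of the quantum Ising chain by Rieger and Iglói [24], where fractional Brownian motion already appears.

### 1.4. Comparison with the pinning model

Recent work on correlated pinning concerns the localized phase [10] and scaling limits with vanishing disorder [25]. Here the disorder is fixed.

The main step is to construct a nearly additive *potential* whose rises give lifetimes and whose falls give crossing times. The construction loses a factor $(\log\log L)^{O(1)}$ per dyadic scale. On the other hand, as observed in [1, 2], an interval of length $L$ contains favorable stretches of length about $(\log L)^{1/a}$. For $a<1$ these stretches beat the accumulated error. This forces the potential to respond linearly to $h$, however weak the disorder. The use of rare stretches and Gaussian shifts goes back to [4, 11].

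Section 2 states the results. Section 3 proves gluing estimates for arbitrary rates, and Section 4 constructs the potential. Section 5 proves the theorems. The Gaussian estimates are in the Appendix.

## 2. Main results

Assumptions 1 and 2 are in force throughout.

### 2.1. The critical point

**Theorem 1.** *There is a non-decreasing $C^1$ function $\Lambda:\mathbb R\to\mathbb R$ with a unique zero $h_c$, and $\kappa:=\Lambda'(h_c)>0$. Moreover:*

1. *For almost every $\omega$, the process on $\mathbb Z$ survives if $h>h_c$ and dies out if $h\le h_c$.*
2. *For every $h$, in probability, $L^{-1}\log\tau_L\to\Lambda(h)_+$ and $L^{-1}\log\tau_L^*\to(-\Lambda(h))_+$.*

### 2.2. The critical window

Let $B^H$ be a standard fractional Brownian motion of index $H$. The next statements refer to the joint law of the environment and the process.

**Theorem 2.** *Let $h=h_L$ satisfy $L^{a/2}(h_L-h_c)\to u\in\mathbb R$, and put $W_t=\sigma B^H_t+ut$. Then, in distribution,*
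$$\frac{(\log\tau_L,\ \log\tau_L^*)}{\kappa L^{H}}\longrightarrow\Big(\max_{0\le s\le t\le1}(W_t-W_s),\ \max_{0\le s\le t\le1}(W_s-W_t)\Big).$$

An interval looks supercritical when it lives longer than it takes to cross it. For $\varepsilon\in(0,1/2)$, we define the correlation length as the largest scale at which this is undecided:
$$\xi_\varepsilon(h)=\sup\{L:\ \varepsilon\le \mathbb P(\tau_L>\tau_L^*)\le1-\varepsilon\}.$$

**Corollary 3.** *As $h\to h_c$ from either side, $\xi_\varepsilon(h)\,|h-h_c|^{2/a}$ stays bounded away from $0$ and $\infty$.*

The disorder strength affects these limits only through the constants $h_c$ and $\kappa$. The restriction $a<1$ is essential to our proof that $\kappa>0$. We do not settle the case of weak IID disorder.

## 3. Gluing estimates for arbitrary rates

### 3.1. Preliminary observations

A *word* is a finite sequence of rates in $[g(+\infty),g(-\infty)]$. We identify it with an interval of sites, and write concatenation by juxtaposition. Constants $c,C$ depend only on $g$ and $(\rho_k)$.

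We use the graphical construction [20], in which *paths* move forward in time, follow infection arrows and avoid recovery marks. We rely on three standard facts.

- The law of the marks is invariant under time reversal, which also reverses the arrows.
- Events asserting the existence of paths are positively correlated, and so are their complements (FKG).
- Two paths that exchange their left-right order must meet, and one can switch between them there.

A *crossing* of an interval is a path inside it from one end to the other. For a word $I$, let $T_U(I)$ and $T_V(I)$ be the medians of the extinction time and of the left-to-right crossing time. Put
$$U(I)=\log(1\vee T_U(I)),\qquad V(I)=\log(1\vee T_V(I)),$$
and $U=V=0$ for the empty word. Both are monotone under inclusion and invariant under reflection. Lowering the rates increases $U$ and decreases $V$.

The pair $(G,G')$ denotes either $(U,V)$ or $(V,U)$. The *$G$-event* is extinction if $G=U$ and crossing if $G=V$. Independence of disjoint time windows gives
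$$P(G\text{-event by time }t)\le \frac{2t}{T_G},\qquad P(\text{no $G$-event by time }t)\le 2^{-\lfloor t/T_G\rfloor}.\tag{3.1}$$

We call $U\vee V$ the *amplitude*. An *$r$-screen* is an interval with $U\wedge V\ge r$.

**Lemma 3.1.** *If $I_1,I_2$ are disjoint subintervals of $I$, then*
$$G(I_1)+G(I_2)\le G(I)+G'(I)+C\log(2+G(I)).$$

*Proof.* Let $t=Ce^{G'(I)}(1+G(I))$. If $T_G(I)\le t$, the claim follows from monotonicity. Otherwise, cut $[0,T_G(I)]$ into windows of length $t$. By (3.1), with probability at least $3/4$ every window contains the $G'$-event (crossings in both directions if $G'=V$).

In that case the $G$-event can occur by time $T_G(I)$ only if it occurs within two consecutive windows. For $G=U$, paths spanning successive pairs of windows are joined by the crossings. For $G=V$, no path spans a whole window.

So the $G$-event for $I$ occurs by time $2t$ with probability at least $ct/T_G(I)$. It implies the independent $G$-events for $I_1$ and $I_2$. By (3.1), their joint probability is at most $16t^2/(T_G(I_1)T_G(I_2))$. ∎

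### 3.2. Cuts

An edge between two sites of a word $w$ is a *$(G,r)$-cut of $w$ with defect $\delta$* if
$$(G(I)-r)_+\le(G(I^-)-r)_++(G(I^+)-r)_++\delta\tag{3.2}$$
for every interval $I$ that the edge splits into $I^-$ and $I^+$, in every word containing $w$.

A cut of a subinterval of $w$ is a cut of $w$. A $(G,r)$-cut is also a $(G,r')$-cut, with the defect increased by $|r-r'|$.

**Lemma 3.2.**

1. *Every edge is a $(U,0)$-cut and a $(V,0)$-cut with defect $C$.*
2. *If $U(w)\le r$ and $V(w)\ge r+C\log(2+r)$, then $w$ has a $(U,r)$-cut with defect $C$.*
3. *If $U(w)\ge C$ and $V(w)\le U(w)+k$ with $k\ge1$, then $w$ has a $(V,U(w))$-cut with defect $Ck$.*

Part 1 implies $U(w),V(w)\le C|w|$. The conditioning on an extremal path and the zigzag construction used for part 3 are in the spirit of [6].

*Proof.* Write $w=[b,c]$ and $I=[x,y]$, and let the edge be $(m,m+1)$. Fix $t\ge1$ and put $t^\pm=t\vee T_G(I^\pm)$. By symmetry assume $t^-\ge t^+$.

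All cases follow one scheme. We explore some marks in $I^-$ and $I^+$ and obtain, with probability at least $ct/t^+$, two times with $\sigma^+-\sigma^-\in[t,2t]$. Resampling the explored marks gives an unconditioned configuration, independent of the exploration. We then find an event of probability at least $\pi$ for this configuration which forces the true $G$-event for $I$ in a time window of length $Ct^-$. Repeating in independent windows gives
$$T_G(I)\le Ct^-t^+/(\pi t).$$
This is (3.2) at level $\log t$, with defect $\log(C/\pi)$.

*Exploration for $G=U$.* Let $\mathcal K^-$ be the set of space-time points reached within $I^-$ from $I^-\times\{0\}$. Let $\sigma^-$ be the last time it contains $m$. With probability at least $1/2$ it dies by time $t^-$.

Define $\mathcal K^+$ and $\sigma^+$ in the same way in $I^+$, running backward from a time $e$ and using the site $m+1$. By the pigeonhole principle, we can choose $e-\sigma^-$ deterministically so that, with probability at least $ct/t^+$, the set $\mathcal K^+$ dies within time $t^+$ and $\sigma^+-\sigma^-\in[t,2t]$.

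Suppose that a path $\Gamma$ in $I$ spans $[-t^+,t^-+t^++3t]$. It avoids $\mathcal K^-$ from time $\sigma^-$ on, since otherwise it could never leave $I^-$ and would die. It lies to the right of $m$ at time $\sigma^-$. Indeed, otherwise its current excursion in $I^-$, which starts at time $0$ or at the site $m$, would start in $\mathcal K^-$ or meet the path leading to $(m,\sigma^-)$.

Symmetrically, $\Gamma$ avoids $\mathcal K^+$ until time $\sigma^+$, and lies to the left of $m+1$ at that time. So $\Gamma$ uses only unexplored marks between its last entrance into $I^+$ before $\sigma^-$ and its first entrance into $I^+$ after $\sigma^+$.

For part 1, take $t=1$ and forbid arrows across the edge during $[\sigma^-,\sigma^+]$.

*Choice of the edge in part 2.* Let $t=e^r$. A *left hook at time $s$* is a path in $w\times[s-t,s+2t]$ that jumps from $m$ to $m+1$ before time $s$, stays to the right of $m$ until time $s$, and later reaches $b$. A *right hook* is its mirror image about the edge. Let $p_L(m)$ and $p_R(m)$ be the probabilities that such hooks exist.

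Suppose $p_L(m)>1/2$. The initial excursion of a hook has duration at most $3t$. A hook whose excursion is shorter than $1/4$ exists with probability at most $1/4$. Sort the other excursions by their dyadic duration and by the approximate position of their endpoints; there are $C(1+r)$ classes.

After a time shift, we find $\ell$ such that the following has probability at least $c/(1+r)$: there is a path to $b$ whose initial excursion starts in $[-3\ell,-2\ell]$ and ends after $4\ell$. By time reversal, there is with the same probability a path from $b$ whose final excursion starts before $-4\ell$ and ends in $[2\ell,3\ell]$. These excursions are interlaced, so they meet. By FKG, with probability at least $c(1+r)^{-2}$ there is a path from $b$ to $b$ in $w\times[-Ct,Ct]$ which is to the right of $m$ at time $0$.

The same argument applies to right hooks. If $p_L(m-1)>1/2$ and $p_R(m)>1/2$, the two resulting paths meet. Then $w$ is crossed within time $Ct$ with probability at least $c(1+r)^{-4}$. This contradicts (3.1) and the hypothesis on $V(w)$.

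Also $p_L(c-1)\le1/2$ and $p_R(b)\le1/2$, since those hooks contain crossings. Hence the smallest $m$ with $p_L(m)\le1/2$ satisfies $p_R(m)\le1/2$. We choose this $m$.

*Gluing in part 2.* Require the following in the resampled configuration:

- no path in $w$ spans $[\sigma^--t,\sigma^-]$, $[\sigma^-,\sigma^-+t]$ or $[\sigma^+,\sigma^++t]$;
- no path crosses from $c$ to $b$ during $[\sigma^--t,\sigma^++t]$;
- there is no left hook at time $\sigma^-$, and no time-reversed right hook at time $\sigma^+$.

By FKG this has probability at least $2^{-6}$.

A path $\Gamma$ as above must visit $b$ or $c$ during $[\sigma^-,\sigma^+]$. Suppose it visits $b$. Trace it back from the first such visit until its last entrance into $I^+$ before $\sigma^-$, or until time $\sigma^--t$, whichever is met first. If it meets $c$, we get a forbidden crossing. Otherwise we get a left hook, or a path in $w$ spanning $[\sigma^--t,\sigma^-]$. The case of $c$ is symmetric. So $\Gamma$ does not exist.

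*Exploration for $G=V$.* Let $\sigma^-$ be the first time a path in $I^-$, started from $x$ at a non-negative time, reaches $m$. Let $\Gamma^-$ be the rightmost such path. Determining it reveals no mark to its left and no mark after $\sigma^-$.

Define $\sigma^+$ and $\Gamma^+$ in $I^+$ by time reversal and reflection. Thus $\Gamma^+$ starts at time $\sigma^+$ and ends at $y$. As before, we arrange that $\sigma^+-\sigma^-\in[t,2t]$ with probability at least $ct/t^+$.

For part 1, take $t=1$. Require an arrow from $m$ to $m+1$, and no recovery mark at these two sites, during $[\sigma^-,\sigma^+]$.

*Choice of $t$ and $m$ in part 3.* Cut time into slots of length $T_U(w)/100$. For some $n\le Ce^k$, a crossing of $w$ from slot $0$ to slot $n$ has probability at least $ce^{-2k}$.

If $n\le4$, let $t$ be the length of five slots. If $n\ge5$, let $t$ be the length of $n+1$ slots. In the second case, crossings in alternating directions started every $n-2$ slots meet successively, and $41$ of them give a path of duration $20t$. In both cases $|\log t-U(w)|\le Ck$, and each of the following has probability at least $e^{-Ck}$:

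- a crossing of $w$ within time $t$;
- a path in $w$ spanning $[-10t,10t]$.

Choose $m\in w$ by a median argument, so that such a spanning path exists with position $\le m$ at time $0$, and one exists with position $\ge m$ at time $0$, each with probability at least $e^{-Ck}/2$. We apply the scheme to the blocks $[x,m]$ and $[m,y]$. By part 1, the resulting inequality gives a cut at an edge of $w$ adjacent to $m$.

*Gluing in part 3.* By FKG, with probability at least $e^{-Ck}$ the resampled configuration contains the following paths in $w$:

- a path $\alpha$ that starts from $c$ before $\sigma^-$, is $\le m$ at time $\sigma^-$, and lasts until $\sigma^+$;
- a path $\alpha'$ that exists from time $\sigma^-$, is $\ge m$ at time $\sigma^+$, and later reaches $b$;
- crossings in both directions during $[\sigma^-,\sigma^+]$.

Each of $\alpha,\alpha'$ is obtained by joining a spanning path to a crossing. The last two crossings connect $\alpha$ to $\alpha'$.

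If $\alpha$ is to the right of $x$ at time $\sigma^-$, trace it backward. It meets $\Gamma^-$ or the site $x$ before it leaves the unexplored region. Similarly, $\alpha'$ is already at or beyond $y$ at time $\sigma^+$, or it meets $\Gamma^+$ or $y$ when traced forward. So the true configuration contains a crossing of $I$. ∎

### 3.3. Existence of cuts

From now on all words have amplitude at most some large number $R$, and
$$d=C_0\log R$$
with $C_0$ a large constant. In particular, the error in Lemma 3.1 is at most $d$.

Let $r\ge d$. The following holds with defect $d$.

> **(P)** A word of amplitude at least $r$ has a $(U,r)$-cut or a $(V,r)$-cut. If $G\ge r$ and $G'\le r-d$, it has a $(G',r)$-cut.

To see this, take a minimal subinterval of amplitude at least $r$. Its amplitude is at most $r+C$. Apply Lemma 3.2(2) to it if $V\ge U+C\log R$, and Lemma 3.2(3) otherwise.

**Lemma 3.3.** *Let $i\ge0$ be an integer and $D=5d(i+1)$. If $G(w)\ge r\ge D$ and $w$ does not contain $2^i$ disjoint $(r-D)$-screens, then $w$ has a $(G',r)$-cut with defect $D$.*

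*Proof.* Suppose there is no such cut. Then for $s\in[r-4di,r]$ there is no $(G',s)$-cut with defect $d$.

Let $I\subset w$ satisfy $G(I)\ge s+4d$. By (P), its $(G,s)$-cuts with defect $d$ divide it into gaps of amplitude less than $s$. Take the shortest union of initial gaps with $G>s$. By (3.2) it has $G\le s+d$, and hence the rest of $I$ has $G>s$. So $I$ contains two disjoint intervals with $G\ge s$.

Iterating gives $2^i$ disjoint intervals with $G\ge r-4di$. By (P) each has $G'>r-4di-d$, a contradiction. ∎

Call $w$ *$D$-regular above $r_0$* if, for all $r\ge r_0$ and both choices of $G$, every subinterval with $G\ge r$ has a $(G',r)$-cut with defect $D$. Lemma 3.3 shows that every word is $Cd\log(1+|w|)$-regular above $d$. At the low levels not covered by that lemma, any edge will do by Lemma 3.2(1).

## 4. The potential

### 4.1. Change of level

Fix $K_0$ with $g(K_0)<\mu_c<g(-K_0)$. The *blocks* $\mathsf A_n$ and $\mathsf B_n$ are the constant words of length $n$ with rates $g(K_0)$ and $g(-K_0)$. For large $n$,
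$$U(\mathsf A_n),\,V(\mathsf B_n)\ge cn,\qquad V(\mathsf A_n),\,U(\mathsf B_n)\le C\log n.\tag{4.1}$$
These are standard facts: the supercritical process has exponential lifetime and positive edge speed, and the subcritical one decays exponentially in space and time [7, 20]. We take $C_0$ so large that the last two quantities are below $d$. Blocks then contain no $d$-screen.

In analogy with truncated variation [21], define
$$\Phi^G_r(w)=\max\sum_{j}(G(I_j)-r),\qquad \Psi_r=\Phi_r^U-\Phi_r^V ,$$
where the maximum is over families of disjoint subintervals $I_j$ of $w$.

The function $r\mapsto\Phi^G_r$ is convex, with slope $-k^G(r)$, where $k^G(r)$ is the size of an optimal family. It is additive across a $(G,r)$-cut, up to the defect. By Lemma 3.1, the hull of two consecutive optimal intervals is an $(r-d)$-screen.

Put $\epsilon(\mathsf A)=1/2$ and $\epsilon(\mathsf B)=-1/2$.

**Lemma 4.1.** *Let $w=\mathsf E\,v\,\mathsf E'$, where $\mathsf E,\mathsf E'$ are blocks of amplitude at least $r'+20D$, with $D\ge d$ and $r'\ge r\ge 2d$. Suppose that $w$ is $D$-regular above $r$ and contains at most $n$ disjoint $(r-d)$-screens. Then*
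$$\big|\Psi_{r'}(w)-\Psi_r(w)+(\epsilon(\mathsf E)+\epsilon(\mathsf E'))(r'-r)\big|\le C(n+1)^2D .$$

*Proof.* On $[r,r']$, both $k^U$ and $k^V$ are non-increasing and at most $2n+1$. So, outside a set of levels $s$ of measure $C(n+1)D$, both are constant on $[s-12D,s+12D]\subset[r,r']$. It suffices to show, for such $s$, that
$$k^{G'}(s)\ge k^G(s)-1+\#\{\text{end blocks whose amplitude is attained by }G'\}.\tag{4.2}$$
Indeed, the two instances of (4.2) give $k^U-k^V=\epsilon(\mathsf E)+\epsilon(\mathsf E')$. All cuts below have level $s$ and defect $D$.

An optimal family $I_1<\dots<I_k$ for $G$ at level $s$ is optimal throughout $[s-12D,s+12D]$. Comparing with the families obtained by removing, splitting or merging intervals, we get:

- $G(I_j)\ge s+12D$;
- $G(I')+G(I'')-G(I_j)\le s-12D$ for disjoint $I',I''\subset I_j$;
- $G(I_j)+G(I_{j+1})-G(\text{hull})\ge s+12D$.

By the second property, a $G$-cut inside $I_j$ cannot have $G>s$ on both sides. Take the last cut with $G\le s$ on its left, and the next cut, using the ends of $I_j$ if necessary. They delimit an interval $\tilde I_j$ with no $G$-cut inside and
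$$G(\tilde I_j)\ge G(I_j)-2D.$$
By regularity, $G'(\tilde I_j)<s$, and $\tilde I_j$ has a $G'$-cut $e_j$.

By the third property and Lemma 3.1, the hull of $\tilde I_j$ and $\tilde I_{j+1}$ has $G'\ge s+7D$. Applying (3.2) at $e_j$ and $e_{j+1}$ shows that the segment between them has $G'\ge s+5D$.

The same bound holds for the segment to the left of $e_1$ if the amplitude of $\mathsf E$ is attained by $G'$. Indeed, $\tilde I_1$ is then not contained in $\mathsf E$, so we can apply (3.2) at $e_1$ to the hull of $\mathsf E$ and $\tilde I_1$. The right end is similar. When $k=0$, (4.2) is immediate.

Now trim an optimal family for $G'$ in the same way. Each of the above segments contains one of the trimmed intervals. Otherwise we could trim the at most two optimal intervals meeting that segment, losing $4D$, and add the segment, gaining $5D$. This proves (4.2). ∎

### 4.2. Additivity

Let $L=2^J$. With $p_0$ as in Lemma A.2, define for $0\le j\le J$
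$$r_j=\inf\{r:\ \mathbb P\big((U\wedge V)([1,2^j])>r\big)\le p_0\}.$$
Define $\hat r_j$ in the same way with $U\vee V$. Let $N=(\log L)^C$, and let $\mathcal G_L$ be the event that for all $j\le J$:

- every interval of $N2^j$ sites in $[1,L]$ has $U\wedge V\ge r_j$ and $U\vee V\ge\hat r_j$;
- every interval of at most $2^j$ sites in $[1,L]$ contains at most $N$ disjoint intervals with $U\wedge V>r_j$, and at most $N$ with $U\vee V>\hat r_j$.

By Lemma A.2 and a union bound, $\mathbb P(\mathcal G_L^c)\le L^{-200}$ for large $L$, uniformly in $h$.

Consider a concatenation $v_1v_2$. Each $v_i$ is a piece of the environment in $[1,L]$, possibly empty, and possibly with a block attached on the side of the junction.

In each piece, take the shortest $r_j$-screen that starts at the end facing the junction. Take the whole piece if there is none, or if $j=J+1$. Let $\nu_j$ be the maximal number of disjoint intervals with $U\wedge V>r_{j-1}$ inside these two screens. Lemma A.2 gives, for deterministic pieces,
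$$\mathbb E\,\nu_j^2\le C,\qquad\text{and}\qquad \nu_j\le CN^2\ \text{ on }\mathcal G_L .\tag{4.3}$$

For four blocks $\mathsf E_1,\dots,\mathsf E_4$, set
$$Z_r(v_1,v_2)=\Psi_r(\mathsf E_1v_1v_2\mathsf E_2)-\Psi_r(\mathsf E_1v_1\mathsf E_3)-\Psi_r(\mathsf E_4v_2\mathsf E_2)+\Psi_r(\mathsf E_4\mathsf E_3).$$

**Proposition 4.2.** *Let $r^*\ge(U\vee V)(v_1v_2)+r_J+CdJ$, and let the four blocks have amplitude at least $2r^*$. On $\mathcal G_L$,*
$$|Z_{r^*}(v_1,v_2)|\le Cd\,\log N\sum_{j=1}^{J+1}(1+\nu_j)^2 .$$

*Proof.* Put
$$s_j=\max_{i\le j}\,(r_i+10d(j-i)).$$
Let $0=j_0<\dots<j_p$ be the indices with $s_j=r_j$, and let $j_{p+1}=J+1$. Let $v^k=(v_1^k,v_2^k)$ consist of the shortest suffix of $v_1$ and the shortest prefix of $v_2$ that are $r_{j_k}$-screens. We take the whole word if there is none, or if $k=p+1$. Set $b_k=s_{j_{k+1}-1}+2d$ for $k\le p$, and $b_{p+1}=r^*$.

*Regularity.* We claim that the four words formed from $v^k$ are $D$-regular above $b_{k-1}$, with $D=Cd\log N$.

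Write $j=j_k$. These words contain at most $CN2^j$ sites of the environment. Let $r\ge b_{k-1}$ and $r-5d(i+1)\ge d$. Then $r-5d(i+1)>r_{j'}$ for $j'=j-1-\lceil(i+1)/2\rceil$, provided $j'\ge0$. Hence there are at most $CN^22^{i/2}$ disjoint screens of level $r-5d(i+1)$. If $j'<0$, the same bound follows by counting sites.

So Lemma 3.3 applies with $i=\lceil C\log N\rceil$. Lower levels are again covered by Lemma 3.2(1).

*Chaining.* By Lemma 3.2(1), $\Psi_r$ is additive across any edge up to $O(r+1)$. Therefore $Z_{b_0}(v^1)=O(dj_1)$.

In Lemma 4.1, the boundary terms of the four words cancel. For $1\le k\le p+1$ this gives
$$|Z_{b_k}(v^k)-Z_{b_{k-1}}(v^k)|\le C(1+\nu_{j_k})^2D .$$

Let $1\le k\le p$. If $v_1^k\ne v_1$, then $v_1^k$ has a $(U,r_{j_k})$-cut and a $(V,r_{j_k})$-cut. At level $b_k$ their defect is at most $D+12d(j_{k+1}-j_k)$. Split $\Phi^U$ and $\Phi^V$ at these cuts in the two words that contain $v_1$. Everything to the left of the cuts cancels. The same holds for $v_2$, so
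$$|Z_{b_k}(v^{k+1})-Z_{b_k}(v^k)|\le C\big(D+d(j_{k+1}-j_k)\big).$$
Summing over $k$ proves the proposition. ∎

For a block $\mathsf A$, define the potential difference across $v$ by
$$X(v)=U(\mathsf Av\mathsf A)-2U(\mathsf A).$$
It increases when the rates are lowered, and it is invariant under reflection. Lemmas 3.1 and 3.2(1) give
$$-V(v)-Cd\le X(v)\le U(v)+Cd.\tag{4.4}$$

Let
$$M(v)=U(\mathsf Av)-U(\mathsf A),\qquad M^*(v)=V(v\mathsf B)-V(\mathsf B).$$
At level $r^*$, Lemma 3.1 shows that merging intervals in $\mathsf Av\mathsf A$, $\mathsf Av$, $\mathsf Bv\mathsf B$ or $v\mathsf B$ is always favorable. Hence
$$\Psi_{r^*}(\mathsf Av\mathsf A)=U(\mathsf Av\mathsf A)-r^*,\qquad \Psi_{r^*}(\mathsf Bv\mathsf B)=r^*-V(\mathsf Bv\mathsf B),$$
$$\Psi_{r^*}(\mathsf Av\mathsf B)=U(\mathsf Av)-V(v\mathsf B)+O(d).$$
Also $U(\mathsf A\mathsf A')=U(\mathsf A)+U(\mathsf A')+O(d)$, and similarly for $V$ and blocks $\mathsf B,\mathsf B'$.

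Unless stated otherwise, we use blocks of length $L^2$ and $R=L^4$. We write $\approx$ and $\lesssim$ for relations that hold on $\mathcal G_L$ up to an additive error $(\log L)^C$.

Proposition 4.2 with four blocks $\mathsf A$ gives
$$X(v_1v_2)\approx X(v_1)+X(v_2).\tag{4.5}$$
Taking $v_1$ or $v_2$ empty shows that $\Psi_{r^*}(\mathsf Ev\mathsf E')-\Psi_{r^*}(\mathsf E\mathsf E')$ does not depend on the two blocks, up to $\approx$. Thus
$$X(v)\approx 2V(\mathsf B)-V(\mathsf Bv\mathsf B)\approx M(v)-M^*(v).\tag{4.6}$$
For the same reason, $X(v)$ is unchanged up to $\approx$ if the block length varies in $[L^2,L^3]$.

### 4.3. Rises and falls

Put $S(y)=X([1,y])$.

**Proposition 4.3.** *For all $I=[x+1,y]\subset[1,L]$,*
$$U(I)\approx\max_{x\le p\le q\le y}(S(q)-S(p)),\qquad V(I)\approx\max_{x\le p\le q\le y}(S(p)-S(q)).$$

*Proof.* The lower bounds follow from (4.4) and (4.5). For the upper bounds, all cuts have defect $D=Cd\log L$, for which every word here is regular above $d$. We first show that
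$$M(v)\lesssim\max\{X(v'):\ v'\text{ a prefix of }v\}.\tag{4.7}$$

We shrink $v$ in rounds. When a cut named below does not exist, nothing is discarded at that step.

*One round.* Let $s$ be the least integer $\ge d$ such that $v$ has no $(U,s)$-cut, or its first such cut has $U\le s+5D$ on its right. Discard that right part and call the remainder $v'$. Then
$$V(v')<s,\qquad M(v)\le M(v')+6D.$$
If $s\le12D$, then $M^*(v')\approx0$. So $M(v')\approx X(v')$ by (4.6), and we stop.

Otherwise put $r=s-10D$. Discard the part $u$ of $v'$ to the left of its last $(V,r)$-cut. From what remains, discard the part $u'$ to the right of its first $(U,r)$-cut. Then $v'=uv''u'$, and $v''$ has amplitude less than $r$. By (3.2),
$$M^*(v')\le M^*(v''u')+11D,\qquad M(v''u')\le M(v'')+D .$$
With (4.5) and (4.6), this gives
$$M(v)\lesssim X(u)+M(v'').\tag{4.8}$$
The next round starts from $v''$.

*Each such round discards an interval of amplitude at least $r$.* Suppose not. By the minimality of $s$, the first $(U,s-1)$-cut of $v$ has $U>s-1+5D$ on its right. It therefore lies inside $v'$, and splits it as $v^-v^+$ with $U(v^+)>s$. Applying (3.2) at this cut gives
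$$U(\mathsf Av^-)+U(v^+)\ge U(\mathsf Av')+s-1-D .$$
On the other hand, $V(\mathsf Auv'')\le r+3D$, and removing $u'$ from $v^+$ lowers $U$ by at most $D$. Lemma 3.1, applied in $\mathsf Auv''$, gives
$$U(\mathsf Av^-)+U(v^+)\le U(\mathsf Av')+r+5D.$$
Since $r=s-10D$, these two bounds are contradictory.

*Number of rounds.* The discarded intervals are disjoint, and each round discards one whose amplitude exceeds that of the remaining word. On $\mathcal G_L$, a word of amplitude less than $\hat r_{j+1}$ contains at most $CN^2$ disjoint intervals of amplitude more than $\hat r_j$. Also, $[1,L]$ contains at most $N$ of amplitude more than $\hat r_J$. So there are at most $CN^2J$ rounds. Summing (4.8) and using (4.5) proves (4.7).

*Conclusion.* By (4.6), (4.7) and reflection, for $v=[x+1,y]$ we have the following, with extrema taken over $[x,y]$:
$$U(\mathsf Av)-U(\mathsf A)\lesssim\max S-S(x),\qquad V(v\mathsf B)-V(\mathsf B)\lesssim\max S-S(y),$$
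$$U(v\mathsf A)-U(\mathsf A)\lesssim S(y)-\min S,\qquad V(\mathsf Bv)-V(\mathsf B)\lesssim S(x)-\min S.$$

If $U(I)\ge d$, take a $(V,U(I))$-cut of $I$, say $(z,z+1)$. Then
$$V(\mathsf BI\mathsf B)\le V(\mathsf BI^-)+V(I^+\mathsf B)-U(I)+D .$$
By (4.6) and the preceding bounds,
$$U(I)\lesssim\max_{[z,y]}S-\min_{[x,z]}S.$$
For $V(I)$, argue in the same way with a $(U,V(I))$-cut in $\mathsf AI\mathsf A$. ∎

## 5. Proof of the results on the disordered system

### 5.1. Mean and fluctuations of the potential

Let $X_L=X([1,L])$, with $L$ a power of $2$ and blocks of length $L^2$. By (4.4), $|X_L|\le CL$. So (4.5) also holds in $L^2(\mathbb P)$: the variable $X_{2L}$ is the sum of two shifted copies of $X_L$, up to an error of norm at most $(\log L)^C$, uniformly in $h$.

By (A.2), the $h$-derivative of the mean of this error is at most $L^{a/2}(\log L)^C$. Hence $L^{-1}\mathbb EX_L$ converges in $C^1$ to a non-decreasing function $\Lambda$, and
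$$|\mathbb EX_L-L\Lambda|\le(\log L)^C,\qquad|\partial_h\mathbb EX_L-L\Lambda'|\le L^{a/2}(\log L)^C.\tag{5.1}$$

Any $I\subset[1,L]$ is a union of at most $2J$ dyadic intervals. Changing the block length one scale at a time costs at most $(\log L)^C$ in $L^2(\mathbb P)$. In particular,
$$\mathbb EX(I)=|I|\Lambda+O((\log L)^C).\tag{5.2}$$

**Proposition 5.1.** *There is $H'<H$ such that, uniformly in $h$,*
$$\Big\|\max_{y\le L}\Big|S(y)-\Lambda y-\Lambda'\sum_{x\le y}\omega_x\Big|\Big\|_2\le CL^{H'} .$$

*Proof.* For $m$ a power of $2$, let
$$Y_m=X_m-\mathbb EX_m-m^{-1}(\partial_h\mathbb EX_m)\sum_{x\le m}\omega_x.$$
By Gaussian integration by parts, the first Wiener chaos of $Y_m$ is a linear form in $\omega_1,\dots,\omega_m$ whose coefficients sum to zero.

Consider two copies of $Y_m$ shifted by $jm$. By Lemma A.1(3), their first-chaos parts have correlation at most $Cj^{-1-a}$. Their higher-chaos parts have correlation at most $Cj^{-2a}$, the square of the bound for linear forms.

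Fix $H_1$ with $\max(\frac12,1-a)<H_1<H$. A sum of $Q$ consecutive copies then has norm at most $CQ^{H_1}\|Y_m\|_2$. Additivity and (5.1) give, for $Q$ a power of $2$,
$$\|Y_{Qm}\|_2\le CQ^{H_1}\|Y_m\|_2+C_Q(\log m)^C .$$
Taking $Q$ large yields $\|Y_m\|_2\le Cm^{H'}$ for some $H'\in(\frac12,H)$.

Now write $[1,y]$ as a union of dyadic intervals of distinct lengths. The maximum of $|Y_m|$ over the $L/m$ intervals of length $m$ has norm at most $C(L/m)^{1/2}m^{H'}$. The sum over $m$ is at most $CL^{H'}$. The errors from additivity, from the change of block length and from (5.1) contribute at most $L^{1/2}(\log L)^C$. ∎

### 5.2. The effect of rare stretches

The next proposition is the heart of the weak disorder statement.

**Proposition 5.2.** *If $\Lambda(h)=0$, then $\Lambda'(h)>0$.*

*Proof.* Suppose that $\Lambda(h)=\Lambda'(h)=0$. For a non-decreasing function $Y$ of the environment, let $i_x(Y)\ge0$ be the derivative of $\mathbb EY$ with respect to the mean of $\omega_x$. For the functions below,
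$$\sum_xi_x(Y)=\partial_h\mathbb EY.$$

*Step 1: with probability at least $1-L^{-80}$, the amplitude of $[1,L]$ is at most $(\log L)^C$.*

We work at the scale $L'=L^{400}$. By (5.1), $\sum_xi_x(X_{L'})\le L'^{2/3}$. So for each $m\le L$ there is an interval $I\subset[1,L']$ of length $m$ with
$$\sum_{x\in I}i_x(X_{L'})\le L^{-130}.$$

Condition on the environment outside $I$. The conditional variances are at most $1$, and $X_{L'}$ is monotone. The Gaussian $L^1$ Poincaré inequality [23], applied after mollification, gives
$$\mathbb E\big|X_{L'}-\mathbb E[X_{L'}\mid\omega_{I^c}]\big|\le C\sum_{x\in I}i_x(X_{L'}).$$
Together with (4.5), this gives a function $\Theta$ of $\omega_{I^c}$ such that
$$|X(I)-\Theta|\le E:=(\log L)^C$$
except with probability $\eta=L^{-100}$.

Let $x_0$ be a median of $X(I)$, and let $q(t)=\mathbb P(X(I)\ge x_0+t)$ for $t>0$. Apply (A.1) to the events $\{X(I)\ge x_0+t\}$ and $\{\Theta\ge x_0+t+E\}$. We obtain
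$$q(t+2E)\le(q(t)+\eta)^{2\gamma}+\eta,\qquad 2\gamma>1 .$$
After $C\log\log L$ iterations, $q\le2\eta$. The lower tail is treated in the same way. By (5.2), $|x_0|\le(\log L)^C$.

By stationarity and a union bound, all intervals in $[1,L]$ have $|X|\le(\log L)^C$, except with probability $L^{-90}$. Proposition 4.3 completes Step 1.

*Step 2: a planted stretch changes the potential.*

Define $\tilde X$ like $X$, but with blocks of length $(\log L)^{C'}$, where $C'$ is large. By Step 1, Proposition 4.2 now applies with $R$ a power of $\log L$. Thus $d=O(\log\log L)$. By (4.3) and Markov's inequality, the additivity error at a given junction is at most
$$C\log L\,(\log\log L)^2$$
with probability at least $0.99$.

Fix $1<\beta<1/a$ and let $\ell=\lceil(\log L)^\beta\rceil$. Take $I\subset[1,L]$ of length $\ell$, and replace the environment on $I$ by $\mathsf A_\ell$ or by $\mathsf B_\ell$. By (4.1), (4.4) and Lemma 3.1,
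$$\tilde X(\mathsf A_\ell)\ge c\ell-Cd,\qquad \tilde X(\mathsf B_\ell)\le Cd.$$
Apply additivity at the two ends of $I$. Since $\beta>1$, the first replacement gives a value of $\tilde X([1,L])$ larger than the second by at least $1$, with probability at least $0.9$.

*Step 3: contradiction.*

Write $\tilde X=\tilde X([1,L])$, and let $\varphi$ be the function of Lemma A.1(2) for $I$. Decompose
$$\omega=\zeta\varphi+\omega^\perp,$$
where $\zeta$ is independent of $\omega^\perp$ and Gaussian with variance $\|\varphi\|_*^{-2}\le1$. Let $K=C\sqrt{\log\ell}$. With probability at least $0.9$,
$$|\zeta|\le K\qquad\text{and}\qquad\max_I|h+\omega_x|\le K-K_0.$$

On this event, $\omega+K\varphi$ gives lower rates than the first replacement, and $\omega-K\varphi$ gives higher rates than the second. So, with probability at least $1/2$, the non-decreasing function $z\mapsto\tilde X(z\varphi+\omega^\perp)$ increases by at least $1$ on $[-2K,2K]$. Writing $p$ for the density of $\zeta$,
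$$\sum_x\varphi_x\,i_x(\tilde X)=\mathbb E\int p(z)\,d_z\tilde X(z\varphi+\omega^\perp)\ge c\,e^{-2K^2\|\varphi\|_*^2}\ge e^{-C\ell^a\log\ell}.$$
The right-hand side is $L^{-o(1)}$, because $a\beta<1$. Summing over choices of $I$ for which the functions $\varphi$ have disjoint supports gives
$$\partial_h\mathbb E\tilde X\ge L^{1-o(1)}.$$

On the other hand, (4.4), used with $R=CL$, and Step 1 give $\|\tilde X\|_2\le(\log L)^C$. By (A.2), $\partial_h\mathbb E\tilde X\le L^{a/2}(\log L)^C$. This is a contradiction. ∎

### 5.3. Proof of Theorems 1 and 2 and of Corollary 3

*The critical point.* Fix a large $L$. As $h\to+\infty$, with probability tending to one all rates in $[1,L]$ are at most $g(K_0)$. Then $X_L\ge X(\mathsf A_L)\ge cL$.

As $h\to-\infty$ we get likewise $X_L\le X(\mathsf B_L)\le-cL$. For the last inequality, apply (3.2) at a $(U,V(\mathsf B_L))$-cut of $\mathsf B_L$.

By (5.1), $\Lambda$ takes both signs. By Proposition 5.2 it has a unique zero $h_c$, and $\kappa>0$.

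*The limit laws.* By (3.1), $\log\tau_L-U([1,L])$ and $\log\tau_L^*-V([1,L])$ are tight. Propositions 4.3 and 5.1 identify $U$ and $V$, on all subintervals of $[1,L]$, with the maximal rise and fall of
$$y\mapsto\Lambda(h)y+\Lambda'(h)\sum_{x\le y}\omega_x .\tag{5.3}$$
The error is at most $L^{H-c}$, except with probability $CL^{-c}$, uniformly in $h$. For general $L$ we use the next power of $2$. This proves Theorem 1(2).

The process $L^{-H}\sum_{x\le tL}\omega_x$ converges to $\sigma B^H_t$ in the uniform topology [26]. Since $L\Lambda(h_L)=(\kappa u+o(1))L^H$ and $\Lambda'(h_L)\to\kappa$, Theorem 2 follows.

*Survival for $h>h_c$.* Let $I_k=[2^k,2^{k+1}]$. By (5.3) and the Borel–Cantelli lemma, almost surely for large $k$,
$$U(I_k)\ge\Lambda(h)2^{k-1},\qquad V(I_k\cup I_{k+1})\le2^{kH''},$$
where $H''<1$ is fixed.

Let $t_k=\exp(2^{k(1+H'')/2})$. By (3.1), the following events fail with summable probabilities:

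- a path in $I_k$ spans $[0,2t_{k+1}]$;
- $I_k\cup I_{k+1}$ is crossed from left to right during $[t_{k+1},2t_{k+1}]$.

When they hold for all large $k$, the paths join into an infinite one. So the process survives.

*Extinction for $h\le h_c$.* By monotonicity we may take $h=h_c$. Fractional Brownian motion has full support among continuous paths starting from $0$. So (5.3) shows that, with probability bounded below,
$$\min\{V([-L,0]),V([0,L])\}\ge U([-L,L])+L^H .$$
With positive probability, this happens for infinitely many $L$.

For such $L$, apply (3.1) with $t=\exp(U([-L,L])+L^H/2)$. With probability $1-o(1)$, the process started from $0$ dies before leaving $[-L,L]$. So it dies out for a set of environments of positive probability. This property is shift invariant and $\omega$ is ergodic, so it holds almost surely.

*The correlation length.* Let $\delta=|h-h_c|$ be small, so that $|\Lambda(h)|\ge\kappa\delta/2$. If $L\ge C_\varepsilon\delta^{-2/a}$, the drift in (5.3) dominates the fluctuations with probability more than $1-\varepsilon/2$. Hence $\xi_\varepsilon(h)\le C_\varepsilon\delta^{-2/a}$.

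For the lower bound, apply Theorem 2 with $L=\lfloor\eta\delta^{-2/a}\rfloor$. The maximal rise minus the maximal fall of $W$ is strictly increasing in $u$. The laws of $W$ for different $u$ are equivalent, so this difference is almost surely non-zero. At $u=0$ it is symmetric. For small $\eta$, the limit of $\mathbb P(\tau_L>\tau_L^*)$ is therefore close to $1/2$. This proves Corollary 3. ∎

## Appendix A. Estimates on correlated Gaussian sequences

### A.1. Decoupling and shifts

Summation by parts gives the spectral density
$$f(\theta)=\sum_{k\ge0}(\rho_k-2\rho_{k+1}+\rho_{k+2})\frac{\sin^2((k+1)\theta/2)}{\sin^2(\theta/2)}\asymp|\theta|^{a-1},\qquad|\theta|\le\pi .$$
For finitely supported $\varphi$, the Cameron–Martin norm is $\|\varphi\|_*^2=\frac1{2\pi}\int|\hat\varphi|^2/f$. By Hölder's inequality,
$$\|\varphi\|_*^2\le C\|\varphi\|_2^{1+a}\|\nabla\varphi\|_2^{1-a}.$$

**Lemma A.1.**

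1. *There is $\gamma>1/2$ such that, for any interval or half-line $I$ and any events $A\in\sigma(\omega_I)$, $A'\in\sigma(\omega_{I^c})$,*
$$\mathbb P(A\cap A')\le(\mathbb P(A)\mathbb P(A'))^\gamma.\tag{A.1}$$
2. *For an interval $I$ of length $m$ there is $\varphi$, with $0\le\varphi\le1$, equal to $1$ on $I$, supported in the concentric interval of length $3m$, and satisfying $\|\varphi\|_*^2\le Cm^a$. Consequently, any function $Y$ of the rates in $I$ satisfies*
$$|\partial_h\mathbb EY|\le Cm^{a/2}\|Y\|_2.\tag{A.2}$$
3. *Let $\xi,\xi'$ be linear forms in $\omega$, supported on two intervals of length $m$ shifted by $jm$. Their correlation is at most $Cj^{-a}$ in absolute value. It is at most $Cj^{-1-a}$ if the coefficients of $\xi$ sum to zero.*

*Proof.* (1) By the Helson–Szegő theorem [14], the Riesz projection is bounded on $L^2(f)$ for $f\asymp|\theta|^{a-1}$. The projection onto the frequencies in $I$ is a shifted Riesz projection or a difference of two of them. So linear forms in $\omega_I$ and $\omega_{I^c}$ have correlation at most some $\chi<1$. Gaussian hypercontractivity [29] gives (A.1) with $\gamma=1/(1+\chi)$.

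(2) Take a trapezoid for $\varphi$. Then (A.2) follows from the Cameron–Martin formula and the Cauchy–Schwarz inequality.

(3) We may assume $j\ge4$. Let $\xi=\sum c_x\omega_x$ and $\xi'=\sum c'_y\omega_y$. For any function $\psi$,
$$\Big|\sum c_x\psi(x)\Big|\le\|\xi\|_2\|\psi\varphi\|_*\le C\|\xi\|_2\,m^{a/2}\big(\sup|\psi|+m\sup|\nabla\psi|\big),$$
where the suprema are over the tripled interval.

Take $\psi(x)=\sum_yc'_y\rho_{|x-y|}$. The same inequality for $\xi'$, together with Assumption 1, gives
$$|\psi|\le C\|\xi'\|_2m^{a/2}(jm)^{-a},\qquad|\nabla\psi|\le C\|\xi'\|_2m^{a/2}(jm)^{-1-a}.$$
This proves the first bound. If $\sum c_x=0$, we may subtract a constant from $\psi$, which gives the second. ∎

### A.2. Counting disjoint intervals

Consider a translation invariant property of an interval $I$ that depends only on $\omega_I$ and is preserved when $I$ is enlarged. Let $p(m)$ be the probability that $[1,m]$ has it.

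**Lemma A.2.** *There are $p_0,c,C>0$, independent of the property, such that for all $k\ge1$:*

1. *if $p(m)\le p_0$, then $[1,m]$ contains $k$ disjoint intervals with the property with probability at most $Ce^{-k^c}$;*
2. *if $p(m)\ge p_0$, then $1-p(km)\le Ce^{-k^c}$.*

*Proof.* By (A.1), $1-p(2m)\le(1-p(m))^{2\gamma}$. Iterating gives (2).

For (1) we use the dyadic argument of Christ and Kiselev [5]. Let $\pi_k$ be the probability in question. On that event, let $Y$ be the first $y$ such that $[1,y]$ contains $k$ disjoint intervals with the property. Let $Y'$ be the last $y$ such that $[y,m]$ does. Then $\pi_{2k}\le\mathbb P(Y<Y')$.

Give each $y\in[1,m]$ the mass $\mathbb P(Y=y)+\mathbb P(Y'=y)$. The total mass is $2\pi_k$. In a range of mass $\lambda$, choose $y_0$ so that the parts strictly on either side have mass at most $\lambda/2$.

If $Y<Y'$ lie in this range but not in the same part, then $Y\le y_0<Y'$ or $Y<y_0=Y'$. By (A.1), each of these events has probability at most $\lambda^{2\gamma}$. Repeating within the two parts gives
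$$\pi_{2k}\le2(2\pi_k)^{2\gamma}\sum_{i\ge0}2^{-i(2\gamma-1)}=C\pi_k^{2\gamma}.$$
Since $2\gamma>1$, part (1) follows if $p_0$ is small enough. ∎
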